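\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Cyl}{\mathbb{S}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Haus}{\mathcal{H}^{\phi}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The Exact Hausdorff Measure of SLE on the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

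\begin{abstract}
For $4<\kappa<8$, Alberts and Sheffield constructed a canonical measure $\mu$ on the intersection of a chordal SLE$(\kappa)$ curve with the real line. We prove that $\mu$ is a constant multiple of the Hausdorff measure on this set with gauge $r^d(\log\log(1/r))^{1-d}$, where $d=2-8/\kappa$, and we evaluate the constant in closed form. We also find all multi-point densities of $\mu$ and the sharp logarithmic asymptotics of its upper tail.
\end{abstract}

\section{Introduction}

\subsection{Statement of Main Result}

Let $\gamma$ be a chordal SLE$(\kappa)$ curve in $\HH$ from $0$ to $\infty$, with $4<\kappa<8$. The set $\gamma\cap\R_+$ has dimension $d=2-8/\kappa$. Alberts and Sheffield \cite{AS} proved that it carries exactly one predictable measure $\mu$ that has a $d$-dimensional covariant Domain Markov property and satisfies $\EE[\mu(dx)]=x^{d-1}dx$. They asked whether $\mu$ is a Minkowski content, and whether it is a measure of Hausdorff type. The first question has a positive answer, by work of Lawler \cite{Law15} and Zhan \cite{Zhan22}. This paper answers the second.

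The closest earlier results concern the curve in the interior of the domain. An exact Hausdorff gauge for the trace was found recently in \cite{OAI}. Zhan then showed that the resulting measure is a deterministic multiple of natural length \cite{Zhan26a}, and found the optimal exponent in the tail of natural length \cite{Zhan26b}. Those theorems do not cover the boundary, and they do not give the values of the constants. On the boundary we are able to determine both the gauge and the constant, as can be done for the zero set of Brownian motion \cite{TW,Per}.

Write
\[
\alpha=\frac4\kappa,\qquad d=2-2\alpha,\qquad \beta=1-d,\qquad \phi(r)=r^d\Big(\log\log\frac1r\Big)^{\beta}\quad\text{for small } r.
\]
Let $\Haus(E)$ be the limit as $r\downarrow0$ of the infimum of $\sum\phi(\operatorname{diam}U_j)$ over covers of $E$ by sets of diameter at most $r$. Define
\begin{equation}\label{constants}
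\chi=\frac{\Gamma(1-\alpha)\Gamma(2\alpha)}{\Gamma(3\alpha-1)},\qquad
m=\frac{\Gamma(\frac1d-\frac12)}{\sqrt\pi\,\Gamma(\frac1d)}\,\chi^{1/d},\qquad
c_\kappa=\beta^\beta\Big(\frac dm\Big)^d .
\end{equation}

\begin{theorem}\label{main}
Let $4<\kappa<8$. Almost surely, for every Borel set $E\subset\R_+$,
\[
\Haus(\gamma\cap E)=c_\kappa\,\mu(E).
\]
\end{theorem}

For example, $c_6=\pi^{2/3}/\Gamma(1/3)^2$. The reason for the gauge is that an efficient cover of $\gamma\cap\R_+$ uses intervals on which $\mu$ is unusually large. The number $c_\kappa$ is therefore a large deviation constant.

\begin{theorem}\label{tail}
For every compact interval $I\subset(0,\infty)$, as $\lambda\to\infty$ and $t\to\infty$,
\[
\log\EE\,e^{\lambda\mu(I)}\sim m|I|\lambda^{1/d},\qquad
\log\PP\big(\mu(I)>t|I|^d\big)\sim-(c_\kappa t)^{1/\beta}.
\]
\end{theorem}

To compute $m$ we need all moments of $\mu$. Let $G_n(x)$ be the density of $\EE[\mu(dx_1)\cdots\mu(dx_n)]$ on $0=x_0<x_1<\dots<x_n$, and put $c_0=\Gamma(\alpha)\Gamma(2\alpha)/(2\pi\Gamma(3\alpha-1))$.

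\begin{theorem}\label{densities}
With $w_j=\frac12(x_{j-1}+x_j)+\ii\tau_j$ and principal branches,
\[
G_n(x)=c_0^n\int_{\R^n}\prod_j\frac{x_j^\alpha}{w_j^\alpha(x_j-w_j)^{2\alpha}}
\prod_{i<j}\frac{(x_j-x_i)^{2\alpha}(w_j-w_i)^{2\alpha}}{(x_j-w_i)^{2\alpha}(w_j-x_i)^{2\alpha}}\,d\tau .
\]
\end{theorem}

The two-point function goes back to Schramm and Zhou \cite{SZ}, and Fakhry and Zhan \cite{FZ} proved that multi-point boundary Green's functions exist. Integrals of this Coulomb gas type are a known source of SLE martingales \cite{Dub}, and Jokela, J\"arvinen and Kyt\"ol\"a \cite{JJK} used them, with contours selected by a quantum group, to obtain boundary visit amplitudes. What we add is a choice of contours that gives bounds of the form $C^n$, and the identification with the moments of $\mu$.

There is a similar formula on a circle, and there it can be integrated exactly. The outcome (Theorem \ref{total}) is that the Laplace transform of the total mass is the squared amplitude at infinity of a solution of a Schr\"odinger equation with potential $r^{-d}$. The ideas behind this step come from integrable field theory. The Wronskian relation \eqref{wronskian}, and its use together with analyticity to identify the solution of an ordinary differential equation, are due to Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ1,BLZ2}, following Dorey and Tateo \cite{DT}. The series \eqref{nested} appears in work of Fendley, Lesage and Saleur \cite{FLS}. We prove everything that we use from this circle of ideas.

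Section \ref{prelim} collects the facts about SLE that we quote. Section \ref{multi} proves Theorem \ref{densities} and its analogue on the circle, and Section \ref{totalsec} computes the law of the total mass. In Section \ref{ldsec} we pass from the circle to an interval and prove Theorem \ref{tail}. Section \ref{haussec} deduces Theorem \ref{main}.

\section{Notation and Preliminaries}\label{prelim}

\subsection{Chordal SLE and the Covariant Measure}

We use the conventions of \cite{AS}. With $a=2/\kappa=\alpha/2$, the centered Loewner maps satisfy $dh_t(x)=a\,dt/h_t(x)+dB_t$ until the swallowing time $T_x$. The hull is $K_t$. To the right of the hull, $h_t'(x)=\exp(-a\int_0^th_s(x)^{-2}ds)$ is at most $1$ and increases with $x$. Put $M_t(x)=(h_t'(x)/h_t(x))^\beta$, and let $\QQ_x$ be the law of the curve up to $T_x$, weighted by this local martingale. Under $\QQ_x$ the time $T_x$ is finite. The constants $c,C\in(0,\infty)$ may change from line to line. We quote the following results.

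\begin{itemize}
\item[(F1)] \cite{AS} The measure $\mu$ is carried by $\gamma$, has no atoms, and $\mu(r\,\cdot)$ has the law of $r^d\mu$. Its restriction to $K_t$ is adapted, and $\EE[\mu(I\setminus K_t)\mid\F_t]=\int_{I\setminus K_t}M_t(x)\,dx$. If $T$ is a stopping time and $\tilde\mu$ is the measure of the SLE curve $h_T(\gamma(T+\cdot))$, then $\tilde\mu(h_T(E))=\int_E(h_T')^d\,d\mu$ for $E\subset\R_+\setminus K_T$.

\item[(F2)] \cite{Law15}, \cite[Section 6]{Zhan22} Up to a deterministic factor, $\mu$ is the $d$-dimensional Minkowski content measure of $\gamma\cap\R_+$. So it is determined locally by this set, and it transforms with the factor $|f'|^d$ under analytic maps $f$. We write $\mu$ for the same multiple of Minkowski content for other curves and boundary arcs.

\item[(F3)] \cite[Theorem 1.1]{RZ} Let $\zeta\in\HH$. Locally uniformly in $0<x_1<\dots<x_n$,
\[
\PP\big(\dist(x_j,\gamma)\le r\text{ for all }j,\ \dist(\zeta,\gamma)\le r'\big)\le Cr^{n\beta}(r'\wedge1)^{1-\kappa/8}.
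\]

\item[(F4)] \cite{MS} The time reversal of chordal SLE$(\kappa)$ is chordal SLE$(\kappa)$.

\item[(F5)] \cite[Proposition 2.6 and the proof of Theorem 1.10]{KS} In any simply connected domain, the probability that SLE$(\kappa)$ makes an unforced crossing of an annulus with radii $r<R$ is at most $C(r/R)^c$, where $c,C$ depend only on $\kappa$. A crossing is unforced if it takes place in a component of the intersection of the domain and the annulus that does not separate the endpoints of the curve.
\end{itemize}

\begin{lemma}\label{campbell}
Under the measure $\PP(d\gamma)\mu(dx)$, the pair $(x,\gamma[0,T_x])$ has distribution $x^{-\beta}dx\,\QQ_x$. Given this pair, the rest of the curve is an SLE in the remaining domain.
\end{lemma}

\begin{proof}
By (F1), both measures give mass $\EE[1_A\int_{I\setminus K_t}M_t(x)\,dx]$ to the set $A\cap\{x\in I,\ t<T_x\}$, where $A\in\F_t$. These sets form a generating $\pi$-system, which proves the first claim. For the second, let $\sigma_u=\inf\{t:\mu(I\cap K_t)>u\}$. Then $\int_If(T_x)\,\mu(dx)=\int_0^{\mu(I)}f(\sigma_u)\,du$ for every $f\ge0$, and we apply the strong Markov property at each $\sigma_u$.
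\end{proof}

\subsection{Two-Sided Radial SLE}

Let $\Cyl=\HH/2\pi\Z$, which $e^{\ii z}$ identifies with the punctured disc. On $\Cyl$ we set
\[
s(u)=2\sin(u/2),\qquad k(u)=s'(u)/s(u)=\tfrac12\cot(u/2).
\]
In the chordal setting the same letters denote $s(u)=u$ and $k(u)=1/u$.

For $\theta\in(0,2\pi)$ and $v=2\pi-\theta$, let $\PP^\theta$ be the law of radial SLE$(\kappa;2)$ in $\Cyl$ from $0$ to $\ii\infty$ with force point $v$. Its centered maps $X_t$ satisfy
\begin{equation}\label{radialflow}
dX_t(x)=a\,k(X_t(x))\,dt+dW_t,\qquad dW_t=dB_t+a\,k(V_t)\,dt,\qquad V_t=X_t(v).
\end{equation}
The measure $\mu$ on $(0,v)$ has the Markov property of (F1), with $X_t$ in place of $h_t$. This curve is the first arm of a two-sided radial SLE from $0$ to $v$. We use three standard facts about it.

\begin{itemize}
\item[(F6)] \cite{LZ} Map $\Cyl$ to $\HH$ so that $0,v,\ii\infty$ go to $0,\infty,\zeta$. Up to the time $T_\zeta$ at which $\zeta$ is hit or swallowed, the image of $\PP^\theta$ is $\PP$ weighted by the local martingale $L_t=\Upsilon_t^{\kappa/8-1}\sin^\beta\arg h_t(\zeta)$. Here $\Upsilon_t$ is the conformal radius of $\HH\setminus K_t$ at $\zeta$. We put $L_t=0$ for $t\ge T_\zeta$.

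\item[(F7)] \cite[Section 2.2]{ZhanLoop} Given the second arm, the first arm is a chordal SLE$(\kappa)$ in the remaining domain.

\item[(F8)] Let $U$ be the $\eta$-neighborhood in $\overline\HH$ of $[0,L]$, where $v-2\pi<-\eta$ and $L+\eta<v$. Then $\PP$ and the lift of $\PP^\theta$ to $\HH$, both stopped on leaving $U$, are equivalent, with density bounded above and below.
\end{itemize}
The density in (F8) is the product of $L_t/L_0$ and the coordinate change martingale of \cite[Section 5]{LSW}. Both are bounded above and below while the hull stays in $U$, by the distortion theorem.

\section{The Multi-Point Martingales}\label{multi}

We treat the two geometries together. Let $0=x_0<x_1<\dots<x_n<v$, where $v=\infty$ in the chordal case and $v\le2\pi$ on $\Cyl$. Put $\delta_j=x_j-x_{j-1}$ and $w_j=\frac12(x_{j-1}+x_j)+\ii\tau_j$, and define
\begin{gather}
\Delta=\prod_js(x_j-w_j)^{-2\alpha}\prod_{i<j}\Xi_{ij},\qquad
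\Xi_{ij}=\frac{s(x_j-x_i)^{2\alpha}s(w_j-w_i)^{2\alpha}}{s(x_j-w_i)^{2\alpha}s(w_j-x_i)^{2\alpha}},\notag\\
I_n(x;v)=\int_{\R^n}\Delta\,\prod_j\frac{s(x_j)^\alpha\,s(v-x_j)^\alpha}{s(w_j)^\alpha\,s(v-w_j)^\alpha}\,d\tau,\qquad I_0=1.\label{In}
\end{gather}
The factors containing $v$ are omitted when $v=\infty$. Each value of $s$ that occurs has positive real part, and we use principal branches.

\subsection{Bounds and the Martingale Property}

\begin{lemma}\label{bound}
The integrand in \eqref{In} has modulus at most $C^n\prod_j|s(\delta_j/2+\ii\tau_j)|^{-2\alpha}$, where $C$ depends only on $\alpha>0$. In particular, for $\frac12<\alpha<1$,
\begin{equation}\label{Inbound}
|I_n(x;v)|\le C^n\prod_j\delta_j^{-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Cauchy's determinant identity, in its rational or trigonometric form, gives
\begin{equation}\label{cauchy}
|\Delta|=\big|\det\big(1/s(x_i-w_j)\big)\big|^{2\alpha}.
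\end{equation}
Since $k(x-w)-k(y-w)=s(y-x)/(s(x-w)s(y-w))$, the modulus of the integrand is $|D_0D_v|^\alpha$, where $D_y=\det\big(k(x_i-w_j)-k(y-w_j)\big)$ and $k(\infty)=0$. Subtract consecutive rows and put $x_{n+1}=v$. Both $|D_0|$ and $|D_v|$ are then at most
\[
\prod_{j=1}^n\ \sum_{i=1}^{n+1}\big|k(x_i-w_j)-k(x_{i-1}-w_j)\big| .
\]
Let $S_j=|s(\delta_j/2+\ii\tau_j)|$. The term $i=j$ equals $s(\delta_j)/S_j^2\le2/S_j$. Since $k'=-s^{-2}$, the other terms add up to at most the integral of $|s(x-w_j)|^{-2}$ over $x\in(0,v)\setminus(x_{j-1},x_j)$, which is at most $C/S_j$. This proves the first claim, and integration in $\tau$ gives the second.
\end{proof}

\begin{lemma}\label{martingale}
Let $\frac12<\alpha<1$.
\begin{enumerate}
\item[(a)] Up to time $T_{x_1}$, the process $\prod_jh_t'(x_j)^\beta I_n(h_t(x);\infty)$ is a local martingale under $\PP$, and $\prod_jX_t'(x_j)^\beta I_n(X_t(x);V_t)$ is a local martingale under $\PP^\theta$.
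\item[(b)] As $x_1\downarrow0$, $c_0x_1^\beta I_n(x;v)\to I_{n-1}(x_2,\dots,x_n;v)$, locally uniformly in the other variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon=0$ in the chordal case and $\varepsilon=1$ on $\Cyl$. Then
\[
k'=-k^2-\varepsilon/4,\qquad k(y-x)\big(k(y)-k(x)\big)=-k(x)k(y)-\varepsilon/4 .
\]
Given points $u_j$ with charges $\sigma_j$, put $\Sigma=\sum\sigma_j$ and $Z=\prod_js(u_j)^{\alpha\sigma_j}\prod_{i<j}s(u_j-u_i)^{2\alpha\sigma_i\sigma_j}$. Differentiating and using the two identities gives
\[
\Big[\frac12\Big(\sum_j\partial_j\Big)^2+a\sum_j\Big(k(u_j)\partial_j+\big(\alpha\sigma_j(\sigma_j+1)-\sigma_j\big)k'(u_j)\Big)+\frac{\varepsilon\alpha^2}8\Sigma(\Sigma+1)\Big]Z=0 .
\]
Give charge $1$ to each $x_j$ and charge $-1$ to each $w_j$. On $\Cyl$, also give charge $\frac12$ to $v$. The coefficient of $k'$ in the inner bracket is $\beta$ at $x_j$ and $1$ at $w_j$, so every term that acts on $w_j$ is a total derivative in $w_j$. These terms vanish on integration. Indeed, the contours may be held fixed as $x$ varies slightly, and on them the logarithmic derivatives of $Z$ are bounded, so Lemma \ref{bound} applies.

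It\^o's formula now gives (a) in the chordal case. On $\Cyl$ it gives, for each $n$, a local martingale for the flow in which $W$ is a Brownian motion. The constant $\Sigma$ does not depend on $n$. For $n=0$ we have $Z=s(v)^a$, and weighting by this local martingale produces \eqref{radialflow}. Taking the quotient proves (a).

For (b), substitute $w_1=x_1y$. Every $\Xi_{1j}$ tends to $1$, and Lemma \ref{bound} permits dominated convergence. The integral over $y$ is Cauchy's beta integral
\[
\int_{\Re y=1/2}y^{-\alpha}(1-y)^{-2\alpha}\frac{dy}{\ii}=\frac{2\pi\Gamma(3\alpha-1)}{\Gamma(\alpha)\Gamma(2\alpha)}=\frac1{c_0}.\qedhere
\]
\end{proof}

\subsection{Identification of the Densities}

The next proposition contains Theorem \ref{densities}.

\begin{proposition}\label{ident}
Under $\PP$ and under $\PP^\theta$, the expectation of $\mu(dx_1)\cdots\mu(dx_n)$ has density $c_0^nI_n(x;v)$ on $0<x_1<\dots<x_n<v$.
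\end{proposition}

\begin{proof}
Write $T=T_{x_1}$. By Lemma \ref{campbell} and (F1), the chordal densities exist and satisfy
\begin{equation}\label{recursion}
G_n(x)=x_1^{-\beta}\,\QQ_{x_1}\Big[\prod_{j\ge2}h_T'(x_j)^\beta\,G_{n-1}\big(h_T(x_2),\dots,h_T(x_n)\big)\Big],\qquad G_0=1 .
\end{equation}
By the Loewner equation, the process
\[
\Pi_t=\prod_{j\ge2}\Big(\frac{h_t'(x_j)}{h_t(x_j)-h_t(x_{j-1})}\Big)^\beta
\]
is increasing. Induction in \eqref{recursion} therefore gives $G_n\ge\prod\delta_j^{-\beta}$, and shows that the random variable in \eqref{recursion} is at least $\Pi_T$. Hence, for a compact box $\mathcal B$ of ordered configurations and $\zeta\in\HH$,
\begin{equation}\label{integrable}
\int_{\mathcal B}x_1^{-\beta}\,\QQ_{x_1}\big[\Pi_T;\dist(\zeta,\gamma[0,T])\le r\big]dx
\le\EE\big[\mu^{\otimes n}(\mathcal B);\dist(\zeta,\gamma)\le r\big]\le C(r\wedge1)^{1-\kappa/8}.
\end{equation}
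The last step uses (F2), Fatou's lemma and (F3). In particular $\QQ_{x_1}[\Pi_T]<\infty$ for almost every $x$.

Let $N_t$ be $c_0^n$ times the first local martingale of Lemma \ref{martingale}. Then $N_t/M_t(x_1)$ is a local martingale under $\QQ_{x_1}$, and \eqref{Inbound} bounds it by $C\Pi_T$. We may therefore let $t\uparrow T$ in its expectation. By Lemma \ref{martingale}(b), the functions $c_0^nI_n$ satisfy \eqref{recursion}. The chordal case follows by induction.

For $\PP^\theta$ we work in the coordinates of (F6). The densities now depend on $\zeta$, and they satisfy \eqref{recursion} with $\zeta$ replaced by $h_T(\zeta)$ on the right and an extra factor $L_T/L_0$. Let $\psi_t$ map $\HH\setminus K_t$, punctured at $\zeta$, onto $\Cyl$ with $\psi_t(\gamma(t))=0$. Put $Y_j=\psi_t(x_j)$, $Y_0=0$ and $V=\psi_t(\infty)$. By Lemma \ref{martingale} and (F6),
\[
N_t=c_0^nL_t\prod_j\psi_t'(x_j)^\beta\,I_n(Y_1,\dots,Y_n;V)
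\]
is a local martingale under $\PP$ before $T\wedge T_\zeta$. We have $\sin\arg h_t(\zeta)=s(V)/2$, and invariance of cross ratios gives
\[
M_t(x_1)\Pi_t=\Big(\frac{s(V)}{s(V-Y_n)}\prod_j\frac{\psi_t'(x_j)}{s(Y_j-Y_{j-1})}\Big)^\beta .
\]
So \eqref{Inbound} yields
\[
|N_t|/M_t(x_1)\le C\,\Upsilon_t^{\kappa/8-1}(V-Y_n)^\beta\,\Pi_t .
\]
Now $(V-Y_n)/2\pi$ is the harmonic measure of $(x_n,\infty)$ seen from $\zeta$. It is at most $C\Upsilon_t^{1/2}$ by the Beurling estimate. Summing \eqref{integrable} over dyadic $r$ shows that, for almost every $x$, the supremum of the right side is $\QQ_{x_1}$-integrable and the curve does not hit $\zeta$. If $T_\zeta\le T$, the harmonic measure tends to $0$ as $\zeta$ is swallowed, and so does $N_t/M_t(x_1)$. If $T<T_\zeta$, Lemma \ref{martingale}(b) gives the limit. Thus the claimed densities satisfy the correct recursion, and induction finishes the proof.
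\end{proof}

Integrating \eqref{Inbound} by Dirichlet's formula gives a first estimate. For every interval $J\subset(0,v)$, under $\PP$ and uniformly under the $\PP^\theta$,
\begin{equation}\label{crude}
\EE\,e^{\lambda\mu(J)}\le\sum_{n\ge0}\frac{(C\lambda|J|^d)^n}{\Gamma(1+nd)}\le C\exp\big(C|J|\lambda^{1/d}\big),\qquad\lambda\ge0 .
\end{equation}

\section{The Law of the Total Mass}\label{totalsec}

In this section $\alpha$ varies in the strip $0<\Re\alpha<1$, and always $d=2-2\alpha$. Consider the equation
\begin{equation}\label{ode}
u''=(\mathcal V-1)u,\qquad \mathcal V(r)=\frac{p^2-1/4}{r^2}+\frac{\xi}{r^d}.
\end{equation}
Let $u_p$ be the solution that equals $\sqrt\pi\,(r/2)^{p+1/2}/\Gamma(1+p)$ times a power series in $r^2$ and $\xi r^{2\alpha}$ with constant term $1$. For $p=\alpha$, and for real $p>-\alpha$ when $\alpha$ is real, this series converges everywhere. For real $\alpha$ and $\xi$ put
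\[
A(\xi)=\lim_{r\to\infty}\big(u_\alpha(r)^2+u_\alpha'(r)^2\big).
\]

\begin{theorem}\label{total}
Let $4<\kappa<8$. For every real $\lambda$,
\[
\lim_{\theta\downarrow0}\EE^\theta\exp\big(\lambda\mu(0,2\pi-\theta)\big)=A(2^d\chi\lambda).
\]
\end{theorem}

We compute each moment for small $\alpha$, where the integrals factor, and then continue analytically in $\alpha$.

\subsection{The Amplitude $A(\xi)$}

\begin{lemma}\label{holo}
The limit $A(\xi)$ exists, and extends to a holomorphic function of $(\alpha,\xi)$ on $\{0<\Re\alpha<1\}\times\C$.
\end{lemma}

\begin{proof}
Locally uniformly in the parameters, $|\mathcal V|\le\frac14$ on a half-plane $\Re r>R$. There the maps
\[
y\mapsto\mp\ii\int_0^\infty e^{-2t}(\mathcal V-y^2)(r\pm\ii t)\,dt
\]
are contractions on holomorphic functions bounded by $\frac12$. Their fixed points $y_\pm$ are holomorphic in the parameters and tend to $0$ as $\Re r\to\infty$. The functions $z_\pm=\pm\ii+y_\pm$ solve $z'+z^2=\mathcal V-1$. It follows by differentiation that
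\[
2\ii\,\frac{(u_\alpha'-z_+u_\alpha)(u_\alpha'-z_-u_\alpha)}{z_+-z_-}
\]
does not depend on $r$. It is holomorphic in $(\alpha,\xi)$. For real parameters and real $r$ we have $z_-=\overline{z_+}$, so it equals $(1+o(1))(u_\alpha^2+u_\alpha'^2)$.
\end{proof}

\begin{lemma}\label{wkb}
For $\frac12<\alpha<1$, $\log A(2^d\chi\lambda)=2\pi m\lambda^{1/d}+O(\log\lambda)$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Let $u=u_\alpha$, $r_*=\xi^{-1/2\alpha}$ and $r_0=\xi^{1/d}$. The potential $\mathcal V$ is decreasing. On $(0,r_0]$ put $z=u'/u$ and $\nu=\sqrt{\mathcal V-1}$, so that $z'=\nu^2-z^2$. We have $z>\nu$ near $0$, and this persists because $\nu'<0$. Hence $0\le z-\nu\le-z'/z$.

The power series shows that $\log u(r_*)$ and $\log z(r_*)$ are $O(\log\xi)$. Also $z(r_*)\ge z(r_0-1)\ge\nu(r_0-1)\ge c\,r_0^{-1/2}$. Therefore, at $r=r_0-1$,
\[
\log(u^2+u'^2)=2\int_{r_*}^{r_0-1}\nu\,dr+O(\log\xi)=2\int_0^{r_0}\sqrt{(r_0/r)^d-1}\,dr+O(\log\xi).
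\]
The left side changes by $O(1)$ on $[r_0-1,r_0+1]$. For $r\ge r_0+1$ we have $1-\mathcal V\ge c/r_0$. There the logarithmic derivative of $u'^2+(1-\mathcal V)u^2$ lies between $0$ and $-\mathcal V'/(1-\mathcal V)$, so the remaining change is $O(\log\xi)$. Finally,
\[
2\int_0^1\sqrt{t^{-d}-1}\,dt=\sqrt\pi\,\Gamma(\tfrac1d-\tfrac12)\big/\Gamma(\tfrac1d),
\]
and $r_0=2(\chi\lambda)^{1/d}$.
\end{proof}

\subsection{Two Solutions of a Wronskian Relation}

In this subsection $0<\alpha<\frac12$ and $\omega=e^{\ii\pi\alpha}$. We say that a formal power series $Q_p(\lambda)=1+\sum_{n\ge1}q_n(p)\lambda^n$ is a \emph{Wronskian family} if each $q_n$ is holomorphic on $\Re p>-\alpha$, bounded on $\Re p\ge0$, and $O(p^{-n(1-2\alpha)})$ as $p\to+\infty$, and if
\begin{equation}\label{wronskian}
e^{\ii\pi p}Q_p(\omega\lambda)Q_{-p}(\bar\omega\lambda)-e^{-\ii\pi p}Q_{-p}(\omega\lambda)Q_p(\bar\omega\lambda)=2\ii\sin\pi p,\qquad|\Re p|<\alpha .
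\end{equation}

\begin{lemma}\label{unique}
Two Wronskian families with the same $q_1$ have the same $q_n$ for all $n<1/\alpha$.
\end{lemma}

\begin{proof}
Suppose that they agree below order $n\ge2$, and let $f$ be the difference at order $n$. Then \eqref{wronskian} gives $\sin\pi(n\alpha+p)f(p)=\sin\pi(n\alpha-p)f(-p)$. By the reflection formula, $f(p)\Gamma(1-n\alpha+p)/\Gamma(n\alpha+p)$ is even near the imaginary axis. Since $n\alpha<1$, it is holomorphic on $\Re p\ge0$. So it extends to an entire function of polynomial growth. It is $O(p^{1-n})$ as $p\to+\infty$, and hence vanishes.
\end{proof}

\begin{lemma}\label{gas}
There is a Wronskian family $Q_p$ with $q_1(p)=2\pi\Gamma(1-2\alpha)\Gamma(p+\alpha)/\Gamma(p+1-\alpha)$ such that
\[
\sum_{n\ge0}\lambda^n\int_{0<x_1<\dots<x_n<2\pi}I_n(x;2\pi)\,dx=Q_\alpha(\omega\lambda)\,Q_\alpha(\bar\omega\lambda).
\]
\end{lemma}

\begin{proof}
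By \eqref{cauchy}, whatever the real parts of the $w_j$,
\begin{equation}\label{sinh}
|\Delta|\le n!\prod_j|2\sinh(\tau_j/2)|^{-2\alpha},\qquad\tau_j=\Im w_j .
\end{equation}
This is integrable, so we may move the contours in \eqref{In} to $w_j=x_j+\ii\tau_j$. The factor $s(x_j-w_j)^{-2\alpha}$ becomes $\omega^{\operatorname{sgn}\tau_j}|2\sinh(\tau_j/2)|^{-2\alpha}$. Because $s(u)=s(2\pi-u)$, the factor $\Xi_{ij}$ becomes a symmetric, rotation invariant function of the two pairs $(x_i,\tau_i)$ and $(x_j,\tau_j)$ in $(\R/2\pi\Z)\times\R$. We may therefore drop the ordering of the $x_j$ and divide by $n!$. Define
\[
q_n(p)=\frac1{n!}\int_{((\R/2\pi\Z)\times\R_+)^n}\prod_j\frac{e^{-p\tau_j}}{(2\sinh(\tau_j/2))^{2\alpha}}\prod_{i<j}\Xi_{ij}\,dx\,d\tau .
\]
The required holomorphy and bounds follow from \eqref{sinh}, and $q_1$ is a beta integral.

Call a pair upper or lower according to the sign of $\tau_j$. For $0<\Re u<2\pi$ and $\Im u\ge0$,
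\[
\log s(u)=\tfrac{\ii}2(\pi-u)+\log(1-e^{\ii u}).
\]
If pair $i$ is upper and pair $j$ is lower, then $\Xi_{ij}$ is thus a product of the four factors $(1-e^{\ii(y-y')})^{\pm2\alpha}$ with $y\in\{x_i,w_i\}$ and $y'\in\{x_j,w_j\}$. Similarly, for an upper pair,
\[
\frac{s(x_i)^{2\alpha}}{s(w_i)^{2\alpha}}=e^{-\alpha\tau_i}\,\frac{(1-e^{\ii x_i})^{2\alpha}}{(1-e^{\ii w_i})^{2\alpha}},
\]
and a lower pair gives the reflected formula. Rotate all upper pairs by a common angle $\vartheta$. The factors of the form $(1-\cdot)^{\pm2\alpha}$ that contain an upper point change, and nothing else does. Their product is a holomorphic function of $e^{\ii\vartheta}$ in the unit disc, continuous on its closure, and equal to $1$ at the origin. So averaging over $\vartheta$ replaces it by $1$. Rotating the lower pairs then removes the remaining factors of this form. The two groups are now decoupled, and $(x,w)\mapsto(-x,-w)$ turns the lower group into an upper one. This gives $\int I_n=\sum_l\omega^l\bar\omega^{n-l}q_l(\alpha)q_{n-l}(\alpha)$, as claimed.

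It remains to prove \eqref{wronskian}. For $n\ge1$ and $|\Re p|<\alpha$ let
\[
\mathcal L_n(p)=\int_{0<x_1<\dots<x_n<2\pi}\int_{\R^n}\Delta\,e^{\ii p\sum(w_j-x_j)}\,d\tau\,dx,
\]
where now $x_0=x_n-2\pi$ in the definition of $w_1$. The same contour shift and averaging give
\[
1+\sum_{n\ge1}\lambda^n\mathcal L_n(p)=Q_p(\omega\lambda)Q_{-p}(\bar\omega\lambda).
\]
Reflect the configuration by $x_j\mapsto2\pi-x_{n+1-j}$ and $w_j\mapsto2\pi-w_{n+2-j}$, where $w_{n+1}=w_1+2\pi$. This preserves $\Delta$ and sends $\sum(w_j-x_j)$ to $-\sum(w_j-x_j)-2\pi$. Hence $e^{\ii\pi p}\mathcal L_n(p)$ is even in $p$, which is \eqref{wronskian}.
\end{proof}

\begin{lemma}\label{jost}
There is a Wronskian family $F_p(\xi)=\sum f_n(p)\xi^n$ with $A(\xi)=F_\alpha(\omega\xi)F_\alpha(\bar\omega\xi)$ and
\[
q_1=bf_1,\qquad\text{where}\quad b=2\pi\,2^d\,\Gamma(1-\alpha)/\Gamma(\alpha).
\]
\end{lemma}

\begin{proof}
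Define
\begin{equation}\label{nested}
f_n(p)=\sum_{0\le j_1\le\dots\le j_n}\ \prod_{l=1}^nR(j_l+l\alpha),\qquad
R(t)=\frac{4^{\alpha-1}\,\Gamma(t)\Gamma(t+p)}{\Gamma(t+1-\alpha)\Gamma(t+p+1-\alpha)} .
\end{equation}
Stirling's formula shows that $f_n$ is holomorphic on $\Re p>-\alpha$, and that $|R(t)|\le Ct^{\alpha-1}|t+p|^{\alpha-1}$ for $t\ge\alpha$ and $\Re p\ge0$. So $|f_n(p)|\le C(1+|p|)^{-n(1-2\alpha)}$ there. Gauss's summation theorem gives $q_1=bf_1$. For fixed real $p>-\alpha$ we have $0<f_n\le C^n(n!)^{2\alpha-1}$, so $F_p$ is entire.

Let $p>-\alpha$ be real, and let $e_{jn}$ be the part of \eqref{nested} with $j_n\le j$. Then $e_{j0}=1$ and $e_{jn}=e_{j-1,n}+R(j+n\alpha)e_{j,n-1}$. This is exactly the recursion obtained by substituting into \eqref{ode} the series
\[
u_p(r)=\sqrt{\frac{\pi r}2}\sum_{j,n\ge0}(-1)^je_{jn}\,\xi^n\frac{(r/2)^{2(j+n\alpha)+p}}{\Gamma(1+j+n\alpha)\Gamma(1+j+n\alpha+p)} .
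\]
By Laplace's method, for each $t\ge0$,
\[
\sqrt{\frac{\pi y}2}\sum_{j\ge0}\frac{(y/2)^{2(j+t)+p}}{\Gamma(1+j+t)\Gamma(1+j+t+p)}\sim\frac{e^y}2\qquad(y\to\infty),
\]
and the left side is at most $Ce^y$ uniformly in $t\ge0$ and $y\ge1$. Since $e_{jn}\uparrow f_n$ as $j\to\infty$, dominated convergence gives
\[
2e^{-y}u_p(\pm\ii y)\longrightarrow A_\mp(p):=e^{\pm\ii\pi(2p+1)/4}F_p(\omega^{\pm1}\xi).
\]
Here $d>1$, so $\mathcal V$ is integrable at infinity. Equation \eqref{ode} therefore has solutions asymptotic to $e^{\pm\ii r}$ throughout $\Re r\ge0$, and the asymptotics may be differentiated \cite[Chapter 6]{Olver}. Hence, on the real axis,
\[
u_p(r)=\tfrac12\big(A_+(p)e^{\ii r}+A_-(p)e^{-\ii r}\big)+o(1),
\]
and likewise for the derivative. This gives $A(\xi)=A_+(\alpha)A_-(\alpha)$.

For $0<p<\alpha$, the Wronskian of $u_p$ and $u_{-p}$, evaluated at infinity, is a fixed multiple of the left side of \eqref{wronskian} for $F$. Evaluated at $0$, it does not depend on $\xi$. So \eqref{wronskian} holds for these $p$, and then on the whole strip by analyticity.
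\end{proof}

\subsection{Proof of Theorem \ref{total}}

Fix $n$ and let $A_n(\alpha)$ be the coefficient of $\xi^n$ in $A(\xi)$. Applying Lemma \ref{unique} to $Q_p(\lambda)$ and $F_p(b\lambda)$ gives
\begin{equation}\label{moment}
\int_{0<x_1<\dots<x_n<2\pi}I_n(x;2\pi)\,dx=b^nA_n(\alpha)
\end{equation}
for all small $\alpha>0$. The right side is holomorphic on $0<\Re\alpha<1$ by Lemma \ref{holo}. So is the left side. Indeed, all factors $s$ have bounded argument, so Lemma \ref{bound} holds for complex $\alpha$ with $\Re\alpha$ in the exponent, up to a locally bounded constant, and the bound is integrable in $(x,\tau)$. Thus \eqref{moment} holds for $\frac12<\alpha<1$.

By Proposition \ref{ident}, Lemma \ref{bound} and dominated convergence, the limit in the theorem is $\sum_n(c_0\lambda)^n\int I_n(x;2\pi)\,dx=A(bc_0\lambda)$. Finally $bc_0=2^d\chi$. \qed

\section{Large Deviations for the Mass of an Interval}\label{ldsec}

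We return to $4<\kappa<8$. The main point of this section is that, at the exponential scale, the curve loses nothing by staying close to the boundary. Once this is known, (F8) compares the circle with the line.

\subsection{Confining the Curve}

Let $x<y$. An \emph{arc over $(x,y)$} is an SLE$(\kappa)$ from $x$ to $y$ in a simply connected domain $D\subset\HH$ that contains a half-disc around each point of $(x,y)$.

\begin{lemma}\label{arcs}
Let $\eta,L>0$, and let $\mathcal E$ be the event that an arc over $(x,y)$ stays within distance less than $\eta$ of $[x,y]$. Uniformly in the domain, $\PP(\mathcal E)\to1$ as $y-x\to0$, and $\PP(\mathcal E)\ge c(\eta,L)>0$ if $y-x\le L$.
\end{lemma}

\begin{proof}
The endpoints can be joined in $D$ within distance $2(y-x)$ of $x$. So every crossing of an annulus around $x$ with inner radius $2(y-x)$ is unforced, and the first claim follows from (F5).

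Choose $\delta$ so that an arc over an interval of length at most $3\delta$ stays within $\eta$ of that interval with probability at least $\frac12$. Suppose that $y-x>3\delta$. The probability of hitting $[x+\delta,x+2\delta]$ is a positive increasing function of the extremal distance in $D$ between $[x,x+\delta]$ and $[x+2\delta,y]$. This distance is at least the one in $\HH$ between $[x,x+\delta]$ and $[x+2\delta,\infty)$, so the probability is at least some $c>0$. Run the reversed curve until it hits $[x,x+2\delta]$. This decides the hitting event, and by (F4) what remains is an arc over an interval of length at most $2\delta$. So with probability at least $c/2$, the curve hits $[x+\delta,x+2\delta]$ before moving distance $\eta$ from $[x,y]$. Apply the Markov property and repeat, at most $L/\delta$ times.
\end{proof}

\begin{proposition}\label{compare}
Let $J\subset(0,2\pi-\theta)$ be a compact interval and $\epsilon>0$. There is $C$ such that, for all $\lambda\ge0$,
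\[
\EE\,e^{\lambda\mu(J)}\le C\,\EE^\theta e^{(1+\epsilon)\lambda\mu(J)},\qquad
\EE^\theta e^{\lambda\mu(J)}\le C\,\EE\,e^{(1+\epsilon)\lambda\mu(J)} .
\]
\end{proposition}

\begin{proof}
Let $L=\max J$, choose $\eta$ and $U$ as in (F8), and let $\sigma$ be the exit time from $U$. Consider the finite measure $\PP(d\gamma)\mu(dx_1)\cdots\mu(dx_n)$ on $x_1<\dots<x_n$ in $J$. Its mass is $\EE[\mu(J)^n]/n!$. We claim that, given all the points and $\gamma[0,T_{x_{j-1}}]$, the piece $\gamma[T_{x_{j-1}},T_{x_j}]$ is contained in a curve whose law is a mixture of arcs over $(x_{j-1},x_j)$.

To see this, sample $x_1,\dots,x_{j-1}$ in this order. By Lemma \ref{campbell}, the rest of the curve is an SLE in the remaining domain. Reverse it. By (F4) the reversal is an SLE, and by (F2) the restriction of $\mu$ to $(x_{j-1},\infty)$ is its covariant measure. Sample $x_n,\dots,x_j$ in this order along the reversal. By Lemma \ref{campbell} again, after reaching $x_j$ the reversal is an SLE from $x_j$ to $x_{j-1}$ in what is left of the domain. This proves the claim.

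By Lemma \ref{arcs}, there is $\delta>0$ such that the $j$th piece stays in $U$ with conditional probability at least $(1+\epsilon)^{-1}$ if $x_j-x_{j-1}\le\delta$, and at least $c$ in any case. At most $L/\delta$ gaps exceed $\delta$. Multiplying these bounds gives
\[
\EE[\mu(J)^n]\le C(1+\epsilon)^n\,\EE\big[\mu(J\cap\gamma[0,\sigma])^n\big],
\]
with $C$ independent of $n$. The same inequality holds under $\PP^\theta$. For this, condition first on the second arm and use (F7); the domains that arise are simply connected subsets of $\Cyl$, and we lift them to $\HH$. By (F8) and (F2), the expectations on the right under $\PP$ and $\PP^\theta$ agree up to a constant factor. Now sum the exponential series.
\end{proof}

\subsection{Moving the Marked Points}

\begin{lemma}\label{move}
Given $x,y_0,\epsilon>0$, there is $C$ such that, for all $y\ge y_0$ and $\lambda\ge0$,
\[
\EE\,e^{\lambda\mu[y,y+1]}\le C\,\EE\,e^{(1+\epsilon)\lambda\mu[x,x+1]} .
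\]
\end{lemma}

\begin{proof}
Put $\ell_t=h_t(x+1)-h_t(x)$ and $Y=h_t(x)/\ell_t$. In the clock $du=dt/\ell_t^2$,
\[
dY=\Big(\frac aY+\frac a{Y+1}\Big)du+d\tilde B_u,\qquad
0\le\log\frac{h_t'(x+1)}{h_t'(x)}\le2a\int Y^{-3}du .
\]
The process $Y+1$ dominates a Bessel process of dimension $1+4a>2$. By scaling, if $Y$ starts from a large value, then with high probability it tends to infinity and $\int_0^\infty Y^{-3}du$ is small. By the support theorem, $Y$ can go from $x$ to $y_0$ and then to this large value in an arbitrarily short time. So there is an event of probability $c>0$ on which $Y$ visits every $y\ge y_0$ and $2a\int_0^\infty Y^{-3}du\le\log(1+\epsilon)$.

Stop when $Y=y$. With probability at least $c$ this happens with $h_t'\le(1+\epsilon)\ell_t$ on $[x,x+1]$. Then (F1) gives $(1+\epsilon)\mu[x,x+1]\ge\ell_t^{-d}\tilde\mu[\ell_ty,\ell_t(y+1)]$, and the conditional law of the right side is that of $\mu[y,y+1]$.
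\end{proof}

For small $\eta>0$ write $J_\eta=[\eta,2\pi-\eta]$ and $Z_\theta(\lambda,\eta)=\EE^\theta e^{\lambda\mu(J_\eta)}$.

\begin{lemma}\label{moveradial}
Given $\eta$, the following hold for every sufficiently small $\theta_0>0$ and all large $\lambda$:
\begin{align}
Z_{\theta_0}(\lambda,2\eta)&\le2\liminf_{\theta\downarrow0}Z_\theta(\lambda,\eta),\label{up}\\
\limsup_{\theta\downarrow0}Z_\theta(\lambda,3\eta)&\le\lambda^C\,Z_{\theta_0}((1+\eta)\lambda,\eta).\label{down}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{radialflow}, $\Theta=2\pi-V$ satisfies $d\Theta=2a\,k(\Theta)\,dt-dB$, and $2W_t=B_t-\Theta_t+\Theta_0$. Say that a time $\sigma$ is \emph{good} if $\sigma\le t_0$ and both $|B|$ and $\Theta$ stay below $\eta/4$ on $[0,\sigma]$. If $t_0=t_0(\eta)$ is small, then at a good time $|X_\sigma(x)-x|\le\eta/2$ and $(1+\eta)^{-1}\le X_\sigma'(x)\le1$ on $J_\eta$. Hence the measure $\tilde\mu$ of the future curve satisfies
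\[
(1+\eta)^{-1}\mu(J_{3\eta})\le\tilde\mu(J_{2\eta})\le\mu(J_\eta).
\]
Let $\pi(\theta,\theta')$ be the $\PP^\theta$-probability that the hitting time of $\theta'$ by $\Theta$ is good. The Markov property, the Cauchy--Schwarz inequality and \eqref{crude} give
\begin{align}
Z_\theta(\lambda,\eta)&\ge\pi(\theta,\theta')\,Z_{\theta'}(\lambda,2\eta),\label{m1}\\
Z_\theta(\lambda,3\eta)&\le Z_{\theta'}((1+\eta)\lambda,2\eta)+C\big(1-\pi(\theta,\theta')\big)^{1/2}e^{C\lambda^{1/d}}.\label{m2}
\end{align}

If $\theta<\theta'$ and $\theta'$ is small, then $1-\pi(\theta,\theta')\le Ce^{-c/\theta'}$. Indeed, the drift of $\Theta$ is positive, so in each time interval of length $\theta'^2$ it reaches $\theta'$ with probability at least $c$. Also $|B|$ reaches $\eta/4$ before time $\theta'$ with probability at most $Ce^{-c/\theta'}$. This and \eqref{m1} prove \eqref{up}.

If $\theta'<\theta_0$, then $\pi(\theta_0,\theta')\ge(\theta')^C$. Indeed, the drift is at most $1/\Theta$. Starting from a small value $y$, with probability at least $c$ the process $\Theta$ reaches $y/2$ before $2y$, within time $y^2$, while $B$ moves by at most $y$. We repeat this on successive dyadic scales.

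Now take $\theta'=\lambda^{-2/d}$. The last term of \eqref{m2} is then $o(1)$, uniformly in $\theta<\theta'$. Bounding the first term by \eqref{m1}, applied to the pair $(\theta_0,\theta')$, gives \eqref{down}.
\end{proof}

\subsection{Proof of Theorem \ref{tail}}

Let $\overline m$ and $\underline m$ be the upper and lower limits of $\lambda^{-1/d}\log\EE\,e^{\lambda\mu[x,x+1]}$. They are finite by \eqref{crude}, and independent of $x>0$ by Lemma \ref{move}. By scaling, the limits for an interval $I$ are $|I|\overline m$ and $|I|\underline m$. By Proposition \ref{compare}, they are the same under $\PP^{\theta_0}$ when $I\subset(0,2\pi-\theta_0)$.

Inequality \eqref{up}, Theorem \ref{total} and Lemma \ref{wkb} give $(2\pi-4\eta)\overline m\le2\pi m$. For the other direction fix $q>1$. H\"older's inequality and \eqref{crude}, applied to the two arcs outside $J_{3\eta}$, give
\[
\EE^\theta e^{\lambda\mu(0,2\pi-\theta)}\le C\,Z_\theta(q\lambda,3\eta)^{1/q}\exp\big(C_q\,\eta\,\lambda^{1/d}\big),
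\]
where $C_q$ does not depend on $\eta$. Let $\theta\downarrow0$ and use \eqref{down} to obtain
\[
2\pi m\le q^{1/d-1}(1+\eta)^{1/d}\,2\pi\underline m+C_q\eta .
\]
Letting $\eta\downarrow0$ and then $q\downarrow1$ shows that $\underline m=\overline m=m$.

The tail asymptotics follow from the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, applied to $\mu(I)/(t|I|^d)$ at speed $t^{1/\beta}$. The limiting logarithmic moment generating function is $m(\lambda\vee0)^{1/d}$, which is differentiable, and
\[
\sup_{\lambda>0}\big(\lambda-m\lambda^{1/d}\big)=\beta(d/m)^{d/\beta}=c_\kappa^{1/\beta}.
\]
This completes the proof. \qed

\section{Identification with Hausdorff Measure}\label{haussec}

The scheme of this section is that of Taylor and Wendel \cite{TW}. The extra work lies in controlling conformal distortion without changing the constant. We fix $L>1$ and work inside $[1/L,L]$.

\subsection{The Lower Bound}

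\begin{proposition}\label{lower}
Almost surely, $\Haus(\gamma\cap E)\ge c_\kappa\mu(E)$ for all Borel $E\subset\R_+$.
\end{proposition}

\begin{proof}
Let $I=[x,x+r]$ with $r$ small, and fix a small $\eta>0$. Let $\sigma$ be the first time that $\gamma$ comes within distance $r/\eta$ of $x$. If $\sigma\ge T_x$, then $\mu(I)=0$. The event $\sigma<T_x$ has probability at most $C(r/\eta)^\beta$ by (F3). On this event, the Koebe theorems show that $h_\sigma'$ varies by a factor $1+O(\eta)$ on $I$, and that $h_\sigma(I)=\ell\,[y,y+1]$ for some $\ell>0$ and $y\ge1$. So, given $\F_\sigma$, the variable $r^{-d}\mu(I)$ is stochastically dominated by $(1+C\eta)\mu[y,y+1]$. Lemma \ref{move}, Theorem \ref{tail} and Chernoff's bound now give, for every $\epsilon'>0$ and all $t>0$,
\[
\PP\big(\mu(I)>tr^d\big)\le Cr^\beta\exp\big(-(1-\epsilon')(c_\kappa t)^{1/\beta}\big).
\]
Consequently, for every $\epsilon\in(0,1)$,
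\[
\EE\big[\mu(I);\ c_\kappa\mu(I)>(1+\epsilon)\phi(r)\big]\le Cr\,(\log(1/r))^{-1-\epsilon/2}.
\]
Sum this over the intervals of length $r_j=(1+\epsilon)^{-j}$, for $j$ large, whose left endpoints lie in $\epsilon r_j\Z$. The sum is finite. So almost surely $\mu$-almost every point lies in only finitely many such intervals with $c_\kappa\mu(I)>(1+\epsilon)\phi(|I|)$. Every short interval is contained in one of the grid intervals that is at most $1+C\epsilon$ times as long. Hence
\[
\limsup_{I\ni x,\ |I|\to0}\frac{c_\kappa\mu(I)}{\phi(|I|)}\le1\qquad\text{for $\mu$-almost every }x .
\]
The mass distribution principle completes the proof.
\end{proof}

\subsection{The Upper Bound}

Fix $\epsilon\in(0,1)$. A closed interval $J$ is \emph{heavy} if $c_\kappa\mu(J)\ge(1-\epsilon)\phi(|J|)$. We write $C_1J$ for the concentric interval that is $C_1$ times as long.

\begin{lemma}\label{heavy}
There are $C_1,C$ with the following property. Let $x\in[1/L,L]$, let $\delta$ be small, and put $N=\log(1/\delta)$. The probability that $\gamma$ hits $[x,x+\delta]$, but no heavy interval $J$ satisfies $|J|\le\sqrt\delta$ and $[x,x+\delta]\subset C_1J$, is at most $C\delta^\beta/N$.
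\end{lemma}

\begin{proof}
Let $T=T_x$ and $H=\{\gamma(T)<x+\delta\}$. Up to a null set, $H$ is the hitting event, and $\PP(H)\le C\delta^\beta$.

\emph{Step 1: the contraction at time $T$.} Put $\ell_t=h_t(x+\delta)-h_t(x)$. Then $\partial_t\log\ell_t\le-a/h_t(x+\delta)^2$. With $q=\beta/2$ and $q'=q/(4a)<q$, It\^o's formula shows that $\ell_t^{q'}h_t(x+\delta)^{-q}$ is a local supermartingale. On $H$ we have $\ell_T=h_T(x+\delta)$, so $\EE[\ell_T^{q'-q};H]\le C$. Thus, for a suitable constant $C_0$, we have $\ell_T\ge\delta^{C_0}$ on $H$ outside an event of probability $C\delta^2$. Condition on $\F_T$, and assume that $H$ and this inequality hold.

\emph{Step 2: a choice of scales.} The function $f(u)=h_T^{-1}(u)-\gamma(T)$ is concave on $[0,\infty)$, with $f(0)=0$ and $f'\ge1$. It extends conformally to $\C\setminus(-\infty,0]$. Put $\varphi(t)=\log f(e^t)$, so that $0<\varphi'\le1$. Since $f(\ell_T)\le\delta$, the interval on which $-N\le\varphi\le-N/2$ lies inside $[-C_0N,0]$. The integral of $\varphi'$ over this interval is $N/2$, so $\varphi'\ge1/(4C_0)$ on a subset of measure at least $N/4$. Let $\Lambda=(\log N)^2$. We can choose $u_1<\dots<u_n$, with $N/(4\Lambda)\le n\le N$, such that
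\[
u_{j+1}\ge e^\Lambda u_j,\qquad\delta\le f(u_j)\le\sqrt\delta,\qquad u_jf'(u_j)\ge f(u_j)/(4C_0).
\]
Fix $\eta>0$, small in terms of $\epsilon$. Put $\tilde J_j=[u_j,(1+\eta)u_j]$ and $J_j=h_T^{-1}(\tilde J_j)$. By the distortion theorem, $f'$ varies by a factor $1+O(\eta)$ on $\tilde J_j$. Hence $\eta f(u_j)/(8C_0)\le|J_j|\le\eta f(u_j)$, and $[x,x+\delta]\subset C_1J_j$ for a constant $C_1$. By (F1), when $N$ is large the interval $J_j$ is heavy on the event
\[
E_j=\big\{c_\kappa\tilde\mu(\tilde J_j)\ge(1-\epsilon/2)(\eta u_j)^d(\log N)^\beta\big\}.
\]
Here $\tilde\mu$ is the measure of the future curve $\tilde\gamma$, which is independent of $\F_T$.

\emph{Step 3: some $E_j$ occurs.} Let $\sigma_j$ be the time at which $\tilde\gamma$ swallows $2u_j$. The event $E_j$ is determined by then. Let $D_j$ be the event that the hull of $\tilde\gamma$ at time $\sigma_j$ has radius greater than $e^{\Lambda/2}u_j$. The radius of $K_t$ is at most $C(\sqrt t+\max_{[0,t]}|B|)$, and $T_1$ has a power law tail. So $\PP(D_j)\le Ce^{-c\Lambda}$.

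Off $D_j$, the centered Loewner map at time $\sigma_j$ moves points by at most $Ce^{-\Lambda/2}u_{j+1}$, and its derivative is at most $1$. The image of $\tilde J_{j+1}$ thus contains $u_{j+1}I_*$, where $I_*=[1+\eta^2,1+\eta-\eta^2]$. By (F1) and Theorem \ref{tail}, the conditional probability of $E_{j+1}$ is then at least
\[
\PP\big(c_\kappa\mu(I_*)\ge(1-\epsilon/2)\eta^d(\log N)^\beta\big)\ge N^{-1+\epsilon/4}
\]
for large $N$. The probability that no $E_j$ occurs is therefore at most
\[
CNe^{-c\Lambda}+(1-N^{-1+\epsilon/4})^{n-1}\le1/N .\qedhere
\]
\end{proof}

\begin{proposition}\label{upper}
For every compact interval $I\subset(0,\infty)$, almost surely $\Haus(\gamma\cap I)\le c_\kappa\mu(I)$.
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the set of $y\in\gamma\cap I$ that lie in $C_1J$ for arbitrarily short heavy intervals $J$. For $\delta=2^{-j}$, let $\mathcal B_j$ be the family of dyadic intervals of length $\delta$ that meet $I$ and for which the event in Lemma \ref{heavy} occurs. Then
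\[
\EE\big[\#\mathcal B_j\big]\,\phi(2^{-j})\le C(\log j)^\beta/j\longrightarrow0 .
\]
Each point of $(\gamma\cap I)\setminus\mathcal G$ is covered by $\mathcal B_j$ for all large $j$. By Fatou's lemma, this set has $\Haus$-measure zero almost surely.

Let $O$ be a bounded open neighborhood of $I$ and let $r$ be small. Among heavy intervals in $O$ of length at most $r$, choose disjoint $J_1,J_2,\dots$ greedily, each at least half as long as any that is still available. Then
\[
\sum_j\phi(|J_j|)\le c_\kappa\mu(O)/(1-\epsilon)<\infty .
\]
Suppose that $y\in\mathcal G$ is not in $J_1\cup\dots\cup J_n$. Then $y\in C_1J$ for some interval $J$ that is available after $n$ steps. This $J$ meets some $J_j$ with $j>n$ and $|J_j|\ge|J|/2$, so $y\in5C_1J_j$. Thus $\mathcal G$ is covered by $J_1,\dots,J_n$ and the intervals $5C_1J_j$ with $j>n$. Since $\phi$ is doubling, the latter contribute $o(1)$ as $n\to\infty$. Letting $r\downarrow0$ and $O\downarrow I$ gives $\Haus(\mathcal G)\le c_\kappa\mu(I)/(1-\epsilon)$. Finally let $\epsilon\downarrow0$.
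\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{lower}, the Borel measure $\Haus(\gamma\cap\cdot)$ dominates $c_\kappa\mu$. By Proposition \ref{upper}, the two measures have the same finite mass on every compact interval in $(0,\infty)$ with rational endpoints. Hence they are equal.
\end{proof}

\end{document}
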